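\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Universal approximation of attractors by parameter switching in a Hopfield neural network system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danca and Chen used the Parameter Switching (PS) algorithm to approximate those attractors of a three-neuron Hopfield Neural Network (HNN) whose parameter lies between the switched values. Here it is proved that the same network, with its weights unchanged, is universal. With two positive parameter values and one fixed step size, the period maps of the algorithm are $C^r$-dense, for every $r$, among the orientation-preserving embeddings of a fixed ball into itself. Consequently, a scaled copy of every attractor of every three-dimensional flow is approximated in the Hausdorff distance by an asymptotically stable attractor of a period map. The latter can be chosen periodic, or chaotic and uniformly hyperbolic. The target need not be hyperbolic, and the error tends to zero without any reduction of the step size. Convex combinations of attractors are realized both as sets and as measures.
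\end{abstract}

\textbf{keywords}: Hopfield neural network; Parameter switching; Universal approximation; Attractor decomposition; Control and anticontrol of chaos

\section{Introduction}

Many chaotic models in $\R^3$ are initial value problems of the form
\begin{equation}\label{ivp}
\dot x=f_p(x):=g(x)+pBx,\qquad x(0)=x_0,
\end{equation}
with a real parameter $p$ and a constant matrix $B$. One example is the Lorenz system. Another, with $B=\mathrm{diag}(-1,0,0)$ and $p>0$, is the Hopfield Neural Network (HNN) studied by Danca and Chen \cite{DC}:
\begin{equation}\label{hnn}
\begin{aligned}
\dot x_1&=-px_1+2\tanh x_1-1.2\tanh x_2,\\
\dot x_2&=-x_2+1.9995\tanh x_1+1.71\tanh x_2+1.15\tanh x_3,\\
\dot x_3&=-x_3-4.75\tanh x_1+1.1\tanh x_3 .
\end{aligned}
\end{equation}

The Parameter Switching (PS) algorithm integrates \eqref{ivp} with step size $h$ while $p$ runs periodically through a finite list. As $h\to0$, the result converges on bounded time intervals to the solution for the mean value of $p$ \cite{MTD,Da,DF}. On this basis, and with numerical comparisons, it is stated in \cite{DC} that PS approximates each attractor of \eqref{hnn}. Each attractor is also written there as a convex combination of others, using operations transported from the parameter axis \cite{DFKC}. In this approach the target belongs to the same system, its parameter lies between the switched values, and accuracy is gained by decreasing $h$.

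The main result of the present paper, Theorem \ref{main}, removes these three restrictions and gives a proof at the level of attractors. Fix two values $0<a\le 1/2$ and $b\ge4$, and any sufficiently small $h$. Then the map produced by one period of switching between $a$ and $b$ in \eqref{hnn} can be made arbitrarily close to any orientation-preserving embedding of a certain ball into itself. Only the switching sequence depends on the target and on the accuracy.

\emph{Below, an attractor of a flow means the $\omega$-limit set of any bounded solution. The target is moved into the ball by a translation and a change of scale, and the switched solution is observed once per period.} Remark \ref{need} shows that a result of this generality needs both scaling and sampling.

The closest universality results allow much more freedom. Hopfield networks realize all structurally stable dynamics when their size and weights are adapted to the target \cite{Va}. Cai \cite{Cai} approximates diffeomorphisms of $\R^d$ by compositions of $O(d^2)$ specially designed maps, which include their inverses. Approximate controllability of diffeomorphisms is known for driftless systems \cite{AS}, even with two vector fields on the sphere \cite{JC}, and for some systems with drift and controls of unrestricted amplitude \cite{AK,BP}. Turaev's universal maps \cite{Tu} approximate arbitrary dynamics in coordinates that depend on the target and on the accuracy. Here the system is prescribed, two maps are available without their inverses, and the ball and its coordinates are fixed.

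Section 2 proves a universality criterion for the PS algorithm. Section 3 derives the approximation and decomposition of attractors from it. Section 4 verifies the criterion for the HNN, and Section 5 discusses the scope of the result. The Appendix contains the elementary estimates for two equilibria. No simulations are used.

\section{Parameter Switching Algorithm}

Let $g$ be real analytic and globally Lipschitz, and fix $a<b$. Denote by $R_p$ one step of size $h$ of the classical Runge--Kutta method for $f_p$. For small $h$, both $R_a$ and $R_b$ are orientation-preserving diffeomorphisms of $\R^3$. A \emph{scheme} is a list
\[
S=[m_1\cdot p_1,\ldots,m_N\cdot p_N],\qquad p_i\in\{a,b\},\quad m_i\in\mathbb{Z}^+,
\]
in which values may recur. The algorithm repeats this list, so it iterates the \emph{period map}
\[
F_S=R_{p_N}^{m_N}\circ\cdots\circ R_{p_1}^{m_1}.
\]
A \emph{switched attractor} is a set $A^*=\bigcap_{n\ge0}F_S^n(V)$, where $V$ is nonempty, bounded and open, and $F_S(\overline V)\subset V$. Such a set is compact, invariant and asymptotically stable.

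As an auxiliary object, let $\Sigma$ be the semigroup of solution maps of \eqref{ivp}, over finite forward time intervals, for piecewise constant $p(t)\in[a,b]$. The \emph{$2$-jet} of a map at a point is its Taylor polynomial of degree two. The following conditions are imposed at a point $e$.

\medskip
\noindent(\textbf{H1}) $f_p(e)=0$ for some $p\in(a,b)$, and the vectors $Be$, $JBe$, $J^2Be$ span $\R^3$, where $J=Df_p(e)$.

\smallskip
\noindent(\textbf{H2}) The $2$-jet at $e$ of every orientation-preserving local diffeomorphism fixing $e$ is the $2$-jet of an element of $\Sigma$.
\medskip

Condition (H1) is Kalman's rank condition. It gives three piecewise constant inputs $\pi_i$ that steer $\dot\xi=J\xi+\pi(t)Be$ from $0$ to three independent vectors in unit time. Use $p+\sum s_i\pi_i(t)$ in \eqref{ivp} and apply the inverse function theorem. This yields a family $u_v\in\Sigma$, depending smoothly on $v$ near $0\in\R^3$, with
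\begin{equation}\label{uv}
u_v(e)=e+v .
\end{equation}
The map $v\mapsto u_v^{-1}(e)$ has the invertible derivative $-Du_0(e)^{-1}$ at $0$. Hence every point near $e$ can be reached from $e$, and steered to $e$, by elements of $\Sigma$.

\begin{theorem}\label{univ}
Assume (H1) and (H2). There are an open ball $U$ centred at $e$ and $h_0>0$ such that the following holds for each fixed $h\in(0,h_0]$. For every orientation-preserving $C^\infty$ embedding $\Phi:\overline U\to\overline U$, every integer $r\ge0$ and every $\eps>0$, some scheme $S$ satisfies
\[
\|F_S-\Phi\|_{C^r(\overline U)}<\eps .
\]
\end{theorem}

The proof first obtains a fixed accuracy for some simple maps. It then improves this accuracy on smaller and smaller balls, and finally transfers the result back to the first ball.

Translate $e$ to $0$. Let $\D_s\subset\mathbb{C}^3$ and $\Omega_s\subset\R^3$ be the open Euclidean balls of radius $s$ about $0$, and let $\|\cdot\|_s$ be the supremum norm on $\D_s$. An estimate in this norm for a real analytic map includes the assertion that the map extends holomorphically from $\Omega_s$ to $\D_s$. Write $\exp X$ for the time-one map of a vector field $X$, and $[X,Y]=DY\,X-DX\,Y$.

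Let $\mathcal V_j$ be the space of real homogeneous polynomial vector fields of degree $j$. Put
\begin{align*}
\mathcal T&=\{\exp X:\ X\in\mathcal V_0\cup\mathcal V_1\cup\mathcal V_2,\ \|X\|_1\le 1/100\},\\
\Gamma_\rho&=\{x\mapsto\rho^{-1}F_S(\rho x):\ S\text{ a scheme}\}.
\end{align*}
The family $\mathcal T$ is compact and closed under inversion, and its members are $2$-Lipschitz on $\D_2$. Call the semigroup $\Gamma_\rho$ \emph{$\eps$-accurate} if for every $T\in\mathcal T$ it contains a map $w$ with $\|w-T\|_1\le\eps$.

\begin{lemma}\label{start}
For every $\eps>0$ there are $\rho,h_0>0$ such that $\Gamma_\rho$ is $\eps$-accurate for all $h\in(0,h_0]$.
\end{lemma}

\begin{proof}
Each $T\in\mathcal T$ is a uniform limit on $\D_1$, as $\rho\to0$, of maps $\rho^{-1}u(\rho x)$ with $u\in\Sigma$ depending on $\rho$. There are three cases.
\begin{itemize}
\item If $T$ is linear, (H2) gives $u$ with $u(0)=0$ and $Du(0)=T$.
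\item If $T(x)=x+c$, take $u=u_{\rho c}\circ u'$, with $u_v$ from \eqref{uv}, $u'(0)=0$ and $Du'(0)=Du_0(0)^{-1}$.
\item If $T=\exp X$ with $X\in\mathcal V_2$, take an element with $2$-jet $\id+X$. Its rescaling is $\id+\rho X+O(\rho^2)$ on $\D_2$. The $\lfloor1/\rho\rfloor$-th iterate tends to $T$, as in Euler's method.
\end{itemize}
By compactness of $\mathcal T$, one small $\rho$ and finitely many elements of $\Sigma$ give accuracy $\eps/2$. If $\rho$ is small enough, the corresponding complex trajectories from $\overline{\D}_\rho$ stay in a compact subset of a domain where $g$ is holomorphic.

Replace each arc of duration $t$ and parameter $p$ by $\lfloor t/h\rfloor$ steps with values $p_n\in\{a,b\}$. Choose these successively so that all partial sums of $p_n-p$ have modulus at most $b-a$. Near the above trajectories,
\[
R_{p_n}(x)=x+hf_p(x)+h(p_n-p)Bx+O(h^2).
\]
Summation by parts bounds the accumulated third term by $O(h)$. The discrete Gronwall inequality then gives a global error $O(h)$, uniformly on $\D_\rho$. After rescaling, this is below $\eps/2$ for all small $h$.
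\end{proof}

From now on $h$ is fixed. The next lemma corrects errors by commutators, as in the Solovay--Kitaev algorithm \cite{DN}. An inverse-free version for matrix groups is given in \cite{BG}. The device used here is different: the factors are fixed first, and only their order is varied.

\begin{lemma}\label{boot}
There are an integer $L\ge2$ and $\eps_*>0$, both absolute, with the following property. If $\Gamma_\rho$ is $\eps$-accurate and $\eps\le\eps_*$, then $\Gamma_{\rho/L}$ is $\eps/2$-accurate.
\end{lemma}

\begin{proof}
With $E(x)=x$ one has
\[
[\partial_i,E]=\partial_i,\qquad[\partial_j,x_j^2\partial_i]=2x_j\partial_i,\qquad[E,q]=q\quad(q\in\mathcal V_2).
\]
So $\mathcal V_0\oplus\mathcal V_1\oplus\mathcal V_2$ has a basis $Z_i=[X_i,Y_i]$, $1\le i\le30$, with $X_i,Y_i$ homogeneous of degree at most two.

Let $n$ be a large integer, and let $\eps$ be small in terms of $n$. Constants $C$ are absolute, while those in $O_n(\cdot)$ may depend on $n$. Put $t_l=n(2^{-l}\eps)^{1/2}$ for $1\le l\le n$. For each pair $(i,l)$, fix four elements of $\Gamma_\rho$ that are $\eps$-close on $\D_1$ to $\exp(\pm t_lX_i)$ and $\exp(\pm t_lY_i)$. Denote the $120n$ errors by $\eta_1,\ldots,\eta_{120n}$. The four exact maps can be composed in the two orders
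\begin{align*}
\exp(-t_lY_i)\exp(-t_lX_i)\exp(t_lY_i)\exp(t_lX_i)&=\id+t_l^2Z_i+O(t_l^3),\\
\exp(-t_lX_i)\exp(-t_lY_i)\exp(t_lX_i)\exp(t_lY_i)&=\id-t_l^2Z_i+O(t_l^3).
\end{align*}
Given signs $s_{il}=\pm1$, compose the chosen elements in the corresponding orders, and let $H\in\Gamma_\rho$ be the product of all $30n$ blocks.

Every factor is $\id+O_n(\eps^{1/2})$ on $\D_1$. By Cauchy's estimates, on $\D_{3/4}$ its derivative is $I+O_n(\eps^{1/2})$, and $D\eta_m=O(\eps)$. For $x\in\D_{1/2}$, all intermediate points lie within $O_n(\eps^{1/2})$ of $x$. Thus replacing one exact factor by its approximation changes the product by $\eta_m(x)+O_n(\eps^{3/2})$, \emph{wherever that factor stands}.

Let $T\in\mathcal T$, and choose $w\in\Gamma_\rho$ with $T^{-1}\circ w=\id+\eta_0$ and $\|\eta_0\|_1\le2\eps$. On $\D_{1/2}$,
\begin{equation}\label{key}
T^{-1}\circ w\circ H=\id+\eta+n^2\eps\sum_{i=1}^{30}\Big(\sum_{l=1}^n s_{il}2^{-l}\Big)Z_i+O_n(\eps^{3/2}).
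\end{equation}
Here $\eta=\sum_{m\ge0}\eta_m$ does not depend on the signs, and $\|\eta\|_1\le122n\eps$. Cauchy's estimates give real numbers $c_i$ with
\[
|c_i|\le Cn\eps,\qquad\Big|\eta(x)-\sum_i c_iZ_i(x)\Big|\le Cn\eps|x|^3\quad\text{on }\D_{1/2}.
\]
Every number in $[-1,1]$ is within $2^{-n}$ of a sum $\sum_{l=1}^n\pm2^{-l}$. So, for $n\ge C$, the signs in \eqref{key} can be chosen to cancel each $c_i$ up to $n^22^{-n}\eps$. Then
\[
\|w\circ H-T\|_s\le C(n^22^{-n}+ns^3)\eps+O_n(\eps^{3/2}),\qquad s\le1/2 .
\]

Take $L=n^2$ and $s=2/L$. After rescaling, $\Gamma_{\rho/L}$ contains a map whose distance on $\D_2$ from $x\mapsto LT(x/L)$ is at most
\[
\delta=C(n^42^{-n}+n^{-3})\eps+O_n(\eps^{3/2}).
\]
For $T=\exp X$ with $X\in\mathcal V_j$, the map $LT(x/L)$ equals $\exp(L^{1-j}X)$. Hence all translations and linear maps in $\mathcal T$ are approximated within $\delta$.

For $j=2$, compose the approximation of $\exp(X/L)$ with itself $L$ times. The Lipschitz constant of $\exp(X/L)$ on $\D_2$ is at most $1+C/L$. So the result differs from $\exp X$ on $\D_1$ by at most
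\[
CL\delta\le C(n^62^{-n}+n^{-1})\eps+O_n(\eps^{3/2}).
\]
Fix $n$ so that the first term is at most $\eps/4$. Then fix $\eps_*$ so that the second is at most $\eps/4$.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $\Gamma_{\rho_j}$ is $\eps_j$-accurate, with $\eps_j\to0$. Let $\Psi$ be the time-one map of a smooth time-dependent vector field with compact support in $\Omega_1$. Then, on every compact subset of $\Omega_1$ and for every $r$, the $C^r$ distance from $\Psi$ to $\Gamma_{\rho_j}$ tends to zero.
\end{lemma}

\begin{proof}
Call a map on an open subset of $\Omega_1$ \emph{attainable} if it has this approximation property on the compact subsets of its domain. Attainability is preserved by composition and by $C^\infty_{\rm loc}$ limits. By Cauchy's estimates, the members of $\mathcal T$ are attainable.

Let $\mathfrak A$ be the set of smooth vector fields on $\Omega_1$ whose local flow maps, for times of both signs, are all attainable. Subdividing time shows that $\mathfrak A$ contains $\mathcal V_0$, $\mathcal V_1$ and $\mathcal V_2$. The Lie--Trotter product formulas for sums and brackets converge in $C^\infty_{\rm loc}$, and flows depend continuously on their fields. So $\mathfrak A$ is a closed Lie algebra.

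If $\phi$ is a monomial of degree $i$ in $x_1$, then
\[
[\phi\partial_1,x_1x_k\partial_1]=(1-i)x_k\phi\,\partial_1\quad(k=2,3),\qquad
[\phi\partial_1,x_1^2\partial_1]=(2-i)x_1\phi\,\partial_1 .
\]
Starting from $\phi=1$, these formulas give all $\phi\partial_1$ with $i\le2$, and likewise for the other components. Next,
\[
x_1^3\partial_1=[x_1^2\partial_2,x_1x_2\partial_1]+2x_1^2x_2\partial_2\in\mathfrak A,
\]
and the same formulas give all $i\ge3$. Thus $\mathfrak A$ contains all polynomial fields, and hence all smooth fields. Finally, $\Psi$ is a $C^\infty$ limit of compositions of autonomous flow maps.
\end{proof}

The last step uses renormalization by a contraction, familiar from pseudogroups of holomorphic maps \cite{LR}. It also uses the \emph{disc theorem} \cite[Chapter 8]{Hi}: any two orientation-preserving embeddings of a finite disjoint union of closed $3$-balls into an open $3$-ball differ by the time-one map of a compactly supported isotopy.

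\begin{proof}[Proof of Theorem \ref{univ}]
Let $\eps_0\le\eps_*$ be a small absolute constant, and take $\rho,h_0$ from Lemma \ref{start}. Put $\rho_j=\rho L^{-j}$ and $\eps_j=2^{-j}\eps_0$. By Lemma \ref{boot}, $\Gamma_{\rho_j}$ is $\eps_j$-accurate for every $j$ and every $h\le h_0$.

The maps $x/L$ and $Lx$ are products of a fixed number of homotheties from $\mathcal T$. Approximating these factors in $\Gamma_{\rho_j}$ gives period maps $F_j^-$ and $F_j^+$ such that
\[
k_j^-(x)=\rho_{j+1}^{-1}F_j^-(\rho_jx),\qquad k_j^+(x)=\rho_j^{-1}F_j^+(\rho_{j+1}x)
\]
satisfy $\|k_j^\pm-\id\|_{1/2}\le C\eps_j$, with $C$ absolute. Set
\[
\psi_m=k_{m-1}^-\circ\cdots\circ k_0^-,\qquad\chi_m=k_0^+\circ\cdots\circ k_{m-1}^+ .
\]
The intermediate scale factors cancel, so
\begin{equation}\label{tel}
\chi_m\circ w\circ\psi_m\in\Gamma_\rho\qquad\text{for all }w\in\Gamma_{\rho_m}.
\end{equation}

For small $\eps_0$, the maps $\psi_m$ and $\chi_m$ are within $2C\eps_0$ of the identity on $\D_{0.45}$. In particular, they are uniformly Lipschitz on $\D_{0.42}$. Consecutive terms therefore differ by $O(\eps_m)$ on $\D_{0.4}$, and the two sequences converge there to holomorphic maps $\psi$ and $\chi$. Choose $\eps_0$ so small that both limits are within $1/100$ of the identity in $C^1(\D_{1/3})$. They are then orientation-preserving embeddings of $\Omega_{1/3}$, and $\chi(\Omega_{1/3})\supset\overline\Omega_{1/4}$.

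Let $U=\Omega_{\rho/4}$, and rescale $\Phi$ to a map of $\overline\Omega_{1/4}$. The disc theorem gives a map $\Psi$ as in Lemma \ref{limit} with $\Psi\circ\psi=\chi^{-1}\circ\Phi$ on $\overline\Omega_{1/4}$. Choose $w_m\in\Gamma_{\rho_m}$ tending to $\Psi$ in $C^r(\overline\Omega_{1/2})$. Then $\chi_m\circ w_m\circ\psi_m\to\Phi$ in $C^r(\overline\Omega_{1/4})$, and \eqref{tel} completes the proof.
\end{proof}

\section{Attractor approximation and decomposition}

In this section (H1) and (H2) hold, and $U$ and $h$ are fixed as in Theorem \ref{univ}.

\begin{proposition}\label{cyc}
Let $z_i$, $i\in\mathbb{Z}/n\mathbb{Z}$, be distinct points of $U$, and let $\eps>0$. Some scheme $S$ has a switched attractor $A^*=\bigcup_iA_i$ such that $A_i$ lies within $\eps$ of $z_i$ and $F_S(A_i)=A_{i+1}$. It can be chosen of either of two types:
\begin{enumerate}
\item[(a)] a hyperbolic cycle of period $n$, whose basin contains all but a fraction $\eps$ of the volume of $U$;
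\item[(b)] a uniformly hyperbolic attractor with positive topological entropy.
\end{enumerate}
\end{proposition}

\begin{proof}
Take disjoint closed balls $D_1,\ldots,D_n\subset U$ centred at the $z_i$, with radii below $\eps$.

For (a), add finitely many further disjoint closed balls in $U$, so that all the balls together fill more than the fraction $1-\eps$ of $U$. Use contracting similarities with disjoint images to map each $D_i$ into the interior of its cyclic successor, and each additional ball into the interior of $D_1$. By the disc theorem, these maps extend to a diffeomorphism $\Phi$ of $\overline U$. If $F_S$ is $C^1$-close to $\Phi$, then $F_S^n$ contracts $D_1$ into itself. The resulting cycle attracts all the balls.

For (b), recall that a closed $3$-ball has an orientation-preserving embedding into its interior with a hyperbolic attractor of positive entropy. One example comes from the product of Plykin's disc map with a contraction. Choose the embeddings $D_i\to\operatorname{int}D_{i+1}$ so that their cyclic composition is such a map, and extend them as before. Hyperbolic attractors persist under $C^1$-small perturbations, up to a conjugacy close to the identity \cite[Chapters 17, 18]{KH}. Theorem \ref{univ} now gives $S$.
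\end{proof}

Let $d_H$ denote the Hausdorff distance. The second inequality below says that the motion along the target is reproduced as well as its shape.

\begin{theorem}\label{attr}
Let $K\subset U$ be an attractor of the flow $\varphi^t$ of any smooth vector field on $\R^3$. For all $\tau,\eps>0$ there is a scheme $S$ with a switched attractor $A^*$, of whichever type (a) or (b) is prescribed, such that
\begin{equation}\label{approx}
d_H(A^*,K)<\eps,\qquad\max_{y\in A^*}|F_S(y)-\varphi^\tau(y)|<\eps .
\end{equation}
\end{theorem}

\begin{proof}
Let $K$ be the $\omega$-limit set of $x(t)$, and let $\delta>0$. Choose times $t_0<\cdots<t_m$ such that every point of $K$ is within $\delta$ of some $x(t_k)$, and $|x(t_m)-x(t_0)|<\delta$. Both $t_0$ and all the gaps can be taken arbitrarily large. Thus one may assume that $x(t)$ is within $\delta$ of $K$ for $t\ge t_0$, and that each gap can be divided into equal parts of length within $\delta$ of $\tau$.

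List the values of $x$ at the division points in $[t_0,t_m)$, and perturb them slightly to make them distinct. The resulting cyclic sequence satisfies
\[
d_H(\{z_i\},K)=O(\delta),\qquad|z_{i+1}-\varphi^\tau(z_i)|=O(\delta).
\]
Apply Proposition \ref{cyc} with accuracy $\delta$. Since $\varphi^\tau$ is Lipschitz near $K$, \eqref{approx} follows for small $\delta$.
\end{proof}

\begin{remark}
One can also cut off the vector field away from $K$ and apply Theorem \ref{univ} to its time-$\tau$ map. This gives period maps that converge to $\varphi^\tau$ in $C^r$ on a whole neighbourhood of $K$.
\end{remark}

Convex combinations can now be taken in the phase space itself, without a correspondence between parameters and attractors.

\begin{corollary}\label{convex}
Let $K_1,\ldots,K_N\subset U$ be attractors, possibly of different flows, with invariant probability measures $\mu_1,\ldots,\mu_N$. Let $\alpha_i\ge0$ and $\sum\alpha_i=1$.
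\begin{enumerate}
\item[i)] The set $\{\sum\alpha_iy_i:y_i\in K_i\}$ is a Hausdorff limit of switched attractors of type (a), and also of type (b).
\item[ii)] The measure $\sum\alpha_i\mu_i$ is a weak limit of the uniform measures on switched attractors of type (a).
\end{enumerate}
\end{corollary}

\begin{proof}
The set in i) is a compact subset of the convex set $U$, so it is a Hausdorff limit of finite subsets of $U$. The measure in ii) is a weak limit of uniform measures on finite subsets of $U$. Apply Proposition \ref{cyc} to these finite sets.
\end{proof}

\section{PS algorithm for the HNN system}

Fix $0<a\le1/2$ and $b\ge4$. Put $\theta_i=\tanh x_i$ and $\sigma_i=1-\theta_i^2$. The field \eqref{hnn} can be written as
\[
f_p=(-px_1+2\theta_1-1.2\theta_2)\partial_1+\theta_1V+Y,
\]
where
\begin{gather*}
V=1.9995\,\partial_2-4.75\,\partial_3,\qquad Y=Y_2\partial_2+Y_3\partial_3,\\
Y_2=-x_2+1.71\theta_2+1.15\theta_3,\qquad Y_3=-x_3+1.1\theta_3 .
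\end{gather*}
Set $\kappa=4.75/1.9995$ and $k=1.1+1.15\kappa$. A direct computation gives
\begin{equation}\label{det}
\det(\partial_1,V,[V,Y])=4.75\cdot1.9995\,(1.71\sigma_2-k\sigma_3).
\end{equation}

The argument rests on two equilibria with opposite spectral properties, joined by an arc along which the state can be moved in both directions.

\begin{lemma}\label{arc}
There is an arc of equilibria of \eqref{hnn}, with continuously varying parameter $p\in(0.7,3.7)$, along which $x_1>0$, the determinant \eqref{det} is positive, and (H1) holds. The value $p=1$ occurs on the arc. The Jacobians $J^\pm$ at its endpoints $e^\pm$ have eigenvalues $\lambda^\pm$, $\nu^\pm+i\omega^\pm$ and $\nu^\pm-i\omega^\pm$, where $\lambda^\pm,\nu^\pm\in\R$, $\omega^\pm>0$ and
\[
\nu^+>\lambda^+,\quad\tr J^+>0,\qquad\qquad\nu^-<\lambda^-,\quad\tr J^-<0 .
\]
\end{lemma}

\begin{proof}
Use $\theta_2\in[-0.8,0.4]$ as the coordinate on the arc. With $s=-x_3$ and $\gamma=\artanh\theta_2-1.71\theta_2$, the equilibrium equations for $x_1\ne0$ are
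\begin{equation}\label{eq}
s-k\tanh s=\kappa\gamma,\qquad\theta_1=\frac{\gamma+1.15\tanh s}{1.9995},\qquad p=\frac{2\theta_1-1.2\theta_2}{x_1}.
\end{equation}
On $[0,0.4]$ the function $\gamma$ decreases, and $-0.261<\gamma\le0$. On $[-0.8,0]$ it is concave, and $0\le\gamma\le0.71|\theta_2|<0.57$.

The function $s-k\tanh s$ increases strictly to infinity on $[3,\infty)$, and is below $-0.8$ at $s=3$. So the first equation has a unique solution $s>3$, which is continuous in $\theta_2$. For this solution $\tanh s>0.995$ and $\sigma_3<0.01$.

The second equation gives $0.44<\theta_1<0.576$ when $\theta_2\ge0$, and $0.57<\theta_1<0.861$ when $\theta_2\le0$. Since $\sqrt{1-\theta_1^2}\le\theta_1/x_1\le1$, the third gives $0.7<p<2$ in the first case and $1<p<3.7$ in the second.

As $\sigma_2\ge0.36$, the determinant \eqref{det} is positive. Moreover $Bx=-x_1\partial_1$, and modulo $\partial_1$ one has $J\partial_1=\sigma_1V$ and $JV=[V,Y]$. This proves (H1).

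Let $e^+$ correspond to $\theta_2=0.4$ and $e^-$ to $\theta_2=-0.8$. The Appendix proves the spectral assertions, and shows that $p<1$ at $e^+$ and $p>1$ at $e^-$.
\end{proof}

\begin{lemma}\label{lie}
At each point $e$ of the arc, every $2$-jet of a vector field is the $2$-jet of an element of the Lie algebra generated by $f_a$ and $f_b$.
\end{lemma}

\begin{proof}
Let $\mathfrak L$ be the closure of this algebra in $C^\infty_{\rm loc}(\R^3)$. The space of $2$-jets is finite-dimensional, so it suffices to prove the claim for $\mathfrak L$.

The algebra contains $x_1\partial_1$ and $g=f_0$. The pullback of $g$ under the scaling $x_1\mapsto\lambda x_1$ is
\[
g_\lambda=\lambda^{-1}\big(2\tanh(\lambda x_1)-1.2\theta_2\big)\partial_1+\tanh(\lambda x_1)V+Y .
\]
Its derivatives with respect to $\log\lambda$ at $\lambda=1$ are iterated brackets of $x_1\partial_1$ with $g$. If a continuous linear functional $\xi$ vanishes on $\mathfrak L$, then $\xi(\lambda g_\lambda)$ is real analytic in $\lambda\in\R$ and vanishes to infinite order at $1$. It is therefore identically zero. By the Hahn--Banach theorem, all Taylor coefficients of $\lambda g_\lambda$ at $\lambda=0$ belong to $\mathfrak L$. The odd Taylor coefficients of $\tanh$ are nonzero, so
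\[
\theta_2\partial_1,\quad Y,\quad x_1V,\quad x_1^m\partial_1\ \ (m\text{ odd})
\]
belong to $\mathfrak L$. So does $[Y,\theta_2\partial_1]=\zeta\partial_1$, where $\zeta=\sigma_2Y_2$.

If $\phi$ does not depend on $x_1$, then $[\phi\partial_1,\psi\partial_1]=\phi\,(\partial_1\psi)\,\partial_1$. Repeated use of this identity gives
\[
x_1^i\theta_2^j\zeta^l\,\partial_1\in\mathfrak L\qquad\text{whenever }i+j+l\text{ is odd}.
\]
Since $\partial_3\zeta=1.15\sigma_2\sigma_3>0$, the functions $y=(x_1,\theta_2,\zeta)$ are local coordinates. Also $y(e)\ne0$, so odd polynomials in $y$ realize every finite jet at $e$. Indeed, take a polynomial $P$ with the required jet at $y(e)$ and zero jet at $-y(e)$, and use $P(y)-P(-y)$.

Consider the formal vector fields at $e$ that agree, to each finite order, with some element of $\mathfrak L$. They form a Lie algebra, which contains $\phi\partial_1$ for every formal series $\phi$. The identities
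\[
[\phi\partial_1,x_1V]=\phi V-x_1(V\phi)\partial_1,\qquad[\phi V,Y]=\phi[V,Y]-(Y\phi)V
\]
show that it also contains all $\phi V$ and all $\phi[V,Y]$. By \eqref{det}, it contains every formal vector field.
\end{proof}

\subsection{Approximation of arbitrary attractors}

Two known results will be used.
\begin{itemize}
\item \emph{Krener's theorem} \cite[Chapter 8]{ASa}. If the Lie algebra generated by a family of smooth vector fields spans the tangent space at a point, then the set reachable from that point in forward time has interior points arbitrarily near it.
\item \emph{San Martin's theorem} \cite{SM,ST}. A subsemigroup of $SL(3,\R)$ that has nonempty interior and acts transitively on the projective plane is all of $SL(3,\R)$.
\end{itemize}

\begin{theorem}\label{main}
Let $0<a\le1/2$ and $b\ge4$, and apply the PS algorithm to the HNN \eqref{hnn} with these two values. There are $h_0>0$ and an open ball $U$, centred at an equilibrium for $p=1$, such that for each fixed $h\in(0,h_0]$:
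\begin{enumerate}
\item[i)] every orientation-preserving smooth embedding $\overline U\to\overline U$ is a $C^r$ limit of period maps, for every $r$;
\item[ii)] every attractor of every smooth flow in $\R^3$, once translated and scaled into $U$, is approximated to any accuracy in the sense of \eqref{approx}, both by stable cycles and by chaotic uniformly hyperbolic switched attractors.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{univ} and \ref{attr} and Lemma \ref{arc}, it suffices to prove (H2) on the arc. By \eqref{uv} and connectedness, $\Sigma$ can move any point of the arc to any other. Composing with such transitions transfers (H2) between points, so it is enough to work at $e^+$.

Let $\mathcal G$ be the Lie group of orientation-preserving $2$-jets fixing $e^+$. Let $\mathcal S\subset\mathcal G$ be the semigroup of jets of those elements of $\Sigma$ that fix $e^+$. Let $\mathcal S_1\subset GL^+(3,\R)$ be the semigroup of their linear parts.

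\emph{Step 1: $\mathcal S$ has nonempty interior.} Flows act by composition on the manifold of invertible $2$-jets with source $e^+$ and arbitrary target. The resulting lift of vector fields respects brackets. At the identity jet, the lift of $X$ is the $2$-jet of $X$ at $e^+$. By Lemma \ref{lie} and Krener's theorem, $\Sigma$ realizes an open set of jets with targets near $e^+$. Compose with an element of $\Sigma$ that steers one of these targets to $e^+$. This gives an open set of realized jets meeting $\mathcal G$. Hence $\mathcal S$ and $\mathcal S_1$ have nonempty interior.

\emph{Step 2: $\mathcal S_1$ is transitive on lines.} Let $P$ and $Q$ be the derivatives of transitions $e^+\to e^-$ and $e^-\to e^+$, respectively. Resting at either equilibrium shows that
\[
\exp(tJ^+)\in\mathcal S_1,\qquad Q\exp(tJ^-)P\in\mathcal S_1\qquad(t\ge0).
\]
Let $\Pi^\pm$ be the real invariant plane of the nonreal eigenvalues of $J^\pm$. Given lines $\ell,\ell'$ through the origin, use Step 1 to choose $M_1,M_2,M_3\in\mathcal S_1$ such that
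\begin{itemize}
\item $M_1\ell$ is not the real eigenline of $J^+$,
\item $Q^{-1}M_3^{-1}\ell'$ is not the real eigenline of $J^-$,
\item $PM_2\Pi^+\ne\Pi^-$.
\end{itemize}
Consider the two curves in the projective plane
\[
\beta^+(t)=PM_2\exp(tJ^+)M_1\ell,\qquad\beta^-(t)=\exp(-tJ^-)Q^{-1}M_3^{-1}\ell' .
\]
Since $\nu^+>\lambda^+$ and $\nu^-<\lambda^-$, the nonreal pair dominates in both. As $m\to\infty$, the curves $\beta^\pm(t+2\pi m/\omega^\pm)$ converge in $C^1_{\rm loc}$ to regular parametrizations of the full projective lines $PM_2\Pi^+$ and $\Pi^-$. Distinct projective lines meet transversally, so $\beta^+(t)=\beta^-(t')$ for some $t,t'>0$. Thus
\[
M_3\,Q\exp(t'J^-)P\,M_2\exp(tJ^+)M_1\in\mathcal S_1
\]
maps $\ell$ to $\ell'$. Apply San Martin's theorem to the matrices $M/(\det M)^{1/3}$ with $M\in\mathcal S_1$. It follows that $\mathcal S_1$ contains a positive multiple of every matrix in $GL^+(3,\R)$.

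\emph{Step 3: $\mathcal S_1=GL^+(3,\R)$.} Let $\Lambda=\{\log c:cI\in\mathcal S_1\}$, an additive semigroup. Multiplying an interior element of $\mathcal S_1$ by a multiple of its inverse shows that $\Lambda$ contains an interval. It therefore contains arbitrarily long intervals.

For $t\in(2\pi/\omega^\pm)\mathbb{N}$, the matrices $\exp(tJ^\pm)$ are diagonal in a fixed real basis. Let $Z^\pm$ permute this basis cyclically. Then
\[
\big(Z^\pm\exp(tJ^\pm)\big)^3=\exp(t\tr J^\pm)\,I .
\]
By Step 2, $\mathcal S_1$ contains $cZ^+$ and a matrix $M$ with $PMQ=c'Z^-$, for some $c,c'>0$ independent of $t$. Cubing $cZ^+\exp(tJ^+)$ and $MQ\exp(tJ^-)P$ gives
\[
3\log c+t\tr J^+\in\Lambda,\qquad3\log c'+t\tr J^-\in\Lambda
\]
for the respective values of $t$. The traces have opposite signs, so $\Lambda$ has elements of both signs. Adding their multiples to a long interval gives $\Lambda=\R$.

\emph{Step 4: $\mathcal S=\mathcal G$.} This step follows the pattern of controllability arguments on semidirect products \cite{BJKS}. Put the origin at $e^+$. The jets $\id+q$, $q\in\mathcal V_2$, compose by addition of $q$. By Steps 1 and 3, the semigroup $\mathcal Q=\{q:\id+q\in\mathcal S\}$ contains a ball, with centre $q_0$ and radius $\delta$, say. Hence it contains the ball with centre $nq_0$ and radius $n\delta$, for every $n\ge1$.

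Let $\mathcal O$ be the rotation group of the cube. It fixes no nonzero $q\in\mathcal V_2$. Indeed, the half-turns about the axes and the cyclic permutation force $q$ to be a multiple of $\nabla(x_1x_2x_3)$, and a quarter-turn changes the sign of this field. Consequently $\sum_{O\in\mathcal O}O_*q_0=0$, where $O_*q=O\circ q\circ O^{-1}$.

For each $O$, fix $j_O,j_O'\in\mathcal S$ with linear parts $O$ and $O^{-1}$. Then
\[
j_O\circ(\id+q)\circ j_O'=\id+O_*q+q_O,
\]
with $q_O$ independent of $q$. Multiply these $24$ jets, using $q=nq_0$ for $O\ne I$ and $q=nq_0+q'$ for $O=I$. This gives $q'+\sum_Oq_O\in\mathcal Q$ whenever $\|q'\|<n\delta$. Since $n$ is arbitrary, $\mathcal Q=\mathcal V_2$. Together with Step 3, this proves (H2).
\end{proof}

For example, the HNN switched between $1/2$ and $4$ approximates scaled copies of the attractors of the Lorenz, R\"ossler and Chen systems. Types (a) and (b) give rigorous forms of control and anticontrol of chaos, with no feedback.

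\begin{remark}\label{need}
Neither convention of the Introduction can be dropped from Theorem \ref{main} ii). For small $h$, all switched solutions eventually enter one bounded set, because the linear part is contracting and the nonlinearity is bounded. So arbitrary targets must be scaled. Next, let $K=\{e\}$ be the centre of $U$. Since $f_a(e)\ne0$ and $f_b(e)\ne0$, neither $R_a$ nor $R_b$ fixes $e$ when $h$ is small. At fixed $h$, consecutive steps therefore cannot both be arbitrarily close to $K$. So some sampling is necessary.
\end{remark}

\subsection{HNN attractors and their convex combinations}

\begin{corollary}
Fix $a,b,h,U$ as in Theorem \ref{main}, and let $p_0>0$. One translation and scaling places in $U$ all attractors of \eqref{hnn} for all $p\ge p_0$. In these coordinates, each of them is approximated in the sense of \eqref{approx}, whether or not $p\in[a,b]$. Every convex combination of them is approximated in both senses of Corollary \ref{convex}.
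\end{corollary}

\begin{proof}
Since $|\tanh|<1$, all these attractors lie in the box $|x_1|\le3.2/p_0$, $|x_2|\le4.86$, $|x_3|\le5.85$. Move this box into $U$, and apply Theorem \ref{main} and Corollary \ref{convex}. Affine changes of coordinates commute with convex combinations.
\end{proof}

This covers every attractor, hidden or self-excited, in the range $0.999\le p\le1.008$ explored in \cite{DC}.

\section{Conclusions and Discussion}

Two Runge--Kutta steps of the network \eqref{hnn} generate, by composition alone, arbitrarily accurate approximations of every orientation-preserving embedding of a ball into itself. The attractors obtainable by PS are thus limited neither by the switched interval nor by the family being switched, and their accuracy is not limited by the step size. This is consistent with the averaging theorem, which concerns periods of vanishing duration. The periods used here are long, and the order of their entries is essential.

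The result does not assert that short schemes reproduce unscaled attractors at every integration step. It also does not cover switched values confined to a narrow interval such as $[0.999,1.008]$. It concerns exact arithmetic, and no numerical values are given for the radius of $U$, for $h_0$, or for the lengths of the schemes. Estimating these quantities, and finding the smallest intervals $[a,b]$ for which the HNN is universal, remain open.

\section*{Appendix: The spectra at $e^\pm$}

The characteristic polynomial of $Df_p+I$ is
\[
\Delta(\mu)=(\mu-c_1)(\mu^2-c_2\mu+c_3)-c_4,
\]
where, with $d=1-p+2\sigma_1$,
\begin{gather*}
c_1=1.1\sigma_3,\qquad c_2=d+1.71\sigma_2,\\
c_3=1.71\,d\,\sigma_2+2.3994\,\sigma_1\sigma_2,\qquad c_4=6.555\,\sigma_1\sigma_2\sigma_3 .
\end{gather*}
Its roots have sum $c_1+c_2$, and $\tr Df_p=c_1+c_2-3$. To within $10^{-6}$,
\begin{gather*}
\kappa=2.375594,\quad k=3.831933,\quad\artanh0.4=0.423649,\quad\artanh0.8=1.098612,\\
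\tanh3.200=0.996682,\qquad\tanh3.201=0.996689,\\
\tanh4.470=0.999738,\qquad\tanh4.472=0.999739 .
\end{gather*}
A sign change in the first equation of \eqref{eq} encloses $s$. Successive substitution gives the remaining enclosures.
\[
\begin{array}{c|c|c}
 & e^+\ (\theta_2=0.4) & e^-\ (\theta_2=-0.8)\\\hline
s&(3.200,\ 3.201)&(4.470,\ 4.472)\\
\theta_1&(0.4430,\ 0.4431)&(0.7097,\ 0.7098)\\
x_1&(0.4759,\ 0.4761)&(0.8865,\ 0.8868)\\
p&(0.852,\ 0.854)&(2.683,\ 2.685)\\
c_1&(0.007,\ 0.008)&(0.0005,\ 0.0006)\\
c_2&(3.18,\ 3.20)&(-0.08,\ -0.07)\\
c_3&(4.13,\ 4.15)&(0.002,\ 0.004)\\
c_4&(0.029,\ 0.030)&(0.0006,\ 0.0007)
\end{array}
\]
In particular, $\tr J^+>0>\tr J^-$.

At $e^+$, the quadratic factor exceeds $1.5$ on $\R$. So every real root of $\Delta$ lies in $(0,0.03)$. The sum of the roots exceeds $3.18$, so only one root is real, and the other two have real part above $1.5$. Hence $\nu^+>\lambda^+$.

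At $e^-$, the quadratic factor is positive outside $[c_2,0]$. So $\Delta<0$ on $(-\infty,c_2]$ and on $[0,c_1]$. On $[c_2,0]$,
\[
\Delta(\mu)\le(|c_2|+c_1)\,c_2^2/4-c_4<0.0002-0.0006<0 .
\]
On $[c_1,\infty)$ one has $\Delta'>0$. Thus $\Delta$ has exactly one real root, which is simple and positive. The sum of the roots is negative, so the nonreal pair has negative real part. Hence $\nu^-<\lambda^-$.

\end{document}
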